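\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\IC}{{\mathbb C}}
\newcommand{\IH}{{\mathbb H}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kl}{\mathcal{L}}
\newcommand{\kt}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\GIT}{/\!\!/}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}

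\begin{document}
\title[Universality of Slodowy slices]{A Short Proof of the Universality Theorem\\ for Slodowy Slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehn, Namikawa and Sorger determined when a Slodowy slice is the universal Poisson
deformation of its nilpotent part. We give a short proof of their criterion and of their
list of exceptions. The criterion is obtained from a calculation to first order, without
the general deformation theory of symplectic singularities and without birational
geometry. The list is read off from two congruences between Hilbert series that hold in
every simple Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}

This note has two aims. The first is to derive the universality criterion of Lehn,
Namikawa and Sorger \cite{LNS} directly from the classical theory of the subregular slice.
The second is to find the orbits that violate the criterion without looking at the geometry
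of individual Springer fibres.

Let $\g$ be a simple complex Lie algebra of rank $r$ with adjoint group $G$. Homogeneous
generators of the invariant ring define the quotient map $\varphi:\g\to\g\GIT G=\IC^r$.
Its zero fibre is the nilpotent cone $N$, whose two largest orbits are the regular orbit
$\ko_{reg}$ and the subregular orbit $\ko_{sub}$. Given $x\in N$, we complete it to an
$\mathfrak{sl}_2$-triplet $x,h,y$ and put
$$S=x+\Ker(\ad y),\qquad \varphi_S=\varphi|_S,\qquad S_c=\varphi_S^{-1}(c).$$
The Slodowy slice $S$ has a Poisson structure that makes $\varphi_S$ a Poisson deformation
of $S_0$. It is called \emph{formally universal} if every Poisson deformation of $S_0$ over a
local Artinian $\IC$-algebra $A$ with residue field $\IC$ is isomorphic to the pull-back of
$\varphi_S$ along exactly one pointed map $\Spec A\to(\IC^r,0)$. Finally, let
$\pi:\widetilde N\to N$ be the Springer resolution, let $F_x=\pi^{-1}(x)$, and let
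$$\rho_x:H^2(\widetilde N,\IQ)\lra H^2(F_x,\IQ)$$
be the restriction map. We shall prove the following two results, which are Theorems 1.2
and 1.3 of \cite{LNS}. \emph{Throughout the paper, $x$ is nilpotent and not regular.}

\begin{theorem}\label{th:criterion} {\em (Lehn-Namikawa-Sorger)} --- The Poisson deformation
$\varphi_S$ of $S_0$ is formally universal if and only if $\rho_x$ is bijective.
\end{theorem}

\begin{theorem}\label{th:list} {\em (Lehn-Namikawa-Sorger)} --- The map $\rho_x$ is injective.
It fails to be surjective precisely in these cases:
\begin{itemize}
\item[($B_n$)] $x$ is subregular; then $b_2(F_x)=2n-1$.
\item[($C_n$)] $x$ has two Jordan blocks, i.e.\ type $[n,n]$ or $[2n-2i,2i]$ with
$1\le i\le \frac n2$; then $b_2(F_x)=n+1$.
\item[($G_2$)] The orbit of $x$ has dimension $8$ or $10$; then $b_2(F_x)=3$ or $4$, respectively.
\item[($F_4$)] $x$ is subregular; then $b_2(F_x)=6$.
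\end{itemize}
\end{theorem}

The proof of Theorem \ref{th:criterion} in \cite{LNS} starts from Namikawa's theorems
\cite{Na1,Na2} that the Poisson deformations of $S_0$ are unobstructed and that their base is
a Galois quotient of the base for a crepant resolution. The Galois group is then identified
by classifying the crepant resolutions of a base change of $S$. Theorem \ref{th:list} is
obtained there from the analytic $\IQ$-factoriality of $N$, inductions on Springer fibres in
types $B$ and $C$, a computer calculation for $G_2$, and the partition of De Concini, Lusztig
and Procesi for $F_4$. Braverman, Maulik and Okounkov \cite[Appendix]{BMO} have another proof
of the simply laced case of Theorem \ref{th:list}. The later work known to us, such as
\cite{ACET,AT}, quotes both theorems from \cite{LNS}.

We use none of these steps. Since the base of $\varphi_S$ is smooth, universality only means
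that a Kodaira-Spencer map $\IC^r\to H_0$ is bijective. Semicontinuity in the family
$\varphi_S$ itself gives $\dim H_0\ge b_2(F_x)$, and hence one half of Theorem
\ref{th:criterion}. For the other half we test a first order deformation at a single
subregular point. As for Theorem \ref{th:list}, the Betti number $b_2(F_x)$ counts the
connected components of $r$ smooth divisors, and the number of components of each divisor is
the constant term of its Hilbert series. These series are determined by a recursion along the
root system.

Several ideas are borrowed. Restricting a Poisson deformation to a local system on the leaf of
codimension two is due to Namikawa \cite[\S1]{Na1}, and Lemmas \ref{le:detect} and
\ref{le:local} are versions of his results, with direct proofs for slices. Ginzburg and Kaledin
\cite{GK} studied the Poisson cohomology of complete intersections, and Proposition
\ref{pr:KS} is the usual argument of Schlessinger \cite{Sch}. A local form of Proposition
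\ref{pr:b2} appears in \cite{LNS}. Graded Euler characteristics on $\widetilde N$ go back to
Hesselink \cite{He}. The passage from one root to the next in section \ref{sec:Hilbert} is
Demazure's device \cite{De}, which Broer \cite{Bro} applied to the short roots in his study of the
subregular variety. The point added here is that, on a slice, it also counts components for the
long roots.

\section{Slodowy slices}\label{sec:slices}

We collect the classical facts on which the proofs rest.

\medskip
(S1) The action $t\cdot z=t^2\Ad(t^{-h})z$ of $\IC^*$ contracts $S$ to $x$, and the map
$G\times S\to\g$ is smooth. The map $\varphi_S$ is flat, and $S_0$ is an irreducible normal
complete intersection with smooth locus $U=S\cap\ko_{reg}$. The set
$\Sigma=S\cap\ko_{sub}$ is non-empty of codimension $2$ in $S_0$, and the complement of
$U\cup\Sigma$ has codimension $\ge4$. See \cite[5.2, 7.4]{Sl} and \cite[\S5]{Pr}.

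\medskip
(S2) The slice meets each adjoint orbit transversely in a symplectic submanifold. This defines
its Poisson bivector $\Pi$, which is homogeneous and has the components of $\varphi$ as Casimir
functions \cite[\S3]{GG}. Near any point of $S$ there is an analytic Poisson isomorphism
$\g\cong S\times D$, with $D$ a symplectic ball, that identifies $S$ with $S\times\{0\}$. This is
Weinstein's splitting \cite[\S2]{We}, with the canonical coordinates chosen to vanish on $S$.
Being Casimir, $\varphi$ is constant along $D$.

\medskip
(S3) The variety $Y=\pi^{-1}(S_0)$ is a resolution of $S_0$, and the inclusion $F_x\subset Y$ is a
homotopy equivalence. For general $c$ the fibre $S_c$ is a smooth affine symplectic variety
diffeomorphic to $Y$. See \cite[5.3]{Sl} and \cite[\S4]{Sl4}.

\medskip
(S4) The nilpotent cone is a rational homology manifold \cite[2.3]{BM}.

\medskip
(S5) (Brieskorn \cite{Bri}, Slodowy \cite[6.2, 7.5, \S8]{Sl}.) Let $S'$ be a Slodowy slice at a
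subregular element $e$. Then $K=S'\cap N$ is a Kleinian singularity. There is a finite subgroup
$\Delta$ of the centraliser $G^e$ that preserves $S'$ and maps isomorphically to $\pi_0(G^e)$. It is
trivial in types $A,D,E$, of order $2$ in types $B,C,F$, and isomorphic to $\mathfrak S_3$ in type
$G_2$. The map $\varphi|_{S'}$ is the semi-universal deformation of the pair $(K,\Delta)$. We only need
this to first order: if
$$T^1_K=\ko_{K,e}^r\big/\{v\varphi\mid v\text{ a vector field on }S'\},$$
then the constants $\IC^r$ map isomorphically onto $(T^1_K)^\Delta$.

In type $G_2$ one has $K=\{a^3+b^3+c^2=0\}$, and an element of order $3$ acts by
$(\zeta a,\zeta^{-1}b,c)$. Its invariants in $T^1_K=\langle1,a,b,ab\rangle$ have dimension $2$. So in
this case $\IC^r$ is already the space of invariants of $\IZ/3\subset\Delta$.

\begin{lemma}\label{le:U} --- $H^1(U,\IQ)=H^2(U,\IQ)=0$.
\end{lemma}

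\begin{proof} By (S2) and (S4), $S_0$ is a rational homology manifold. As $S_0\setminus U$ has real
codimension $4$, duality gives $H^i(S_0,U;\IQ)=0$ for $i\le3$. Moreover, $S_0$ is contractible.
\end{proof}

\section{Poisson deformations}\label{sec:PD}

Recall that the first order Poisson deformations of a smooth symplectic variety $X$ are classified
by $\IH^2(X,\Omega^{\ge1}_X)$, the underlying flat deformation being given by the image in
$H^1(X,\Omega^1_X)=H^1(X,T_X)$. This is a \v Cech calculation, see \cite[Prop.\ 8, 9]{NaF}. By the
algebraic de Rham theorem \cite{Gr} there is an exact sequence
\begin{equation}\label{eq:dR}
H^1(X,\ko_X)\lra\IH^2(X,\Omega_X^{\ge1})\lra H^2(X,\IC)\lra H^2(X,\ko_X).
\end{equation}

The fibres of $\varphi_S$, smooth or not, can be treated by means of their equations. Let $R=\IC[S]$,
and let $\Theta^k$ be the module of polynomial $k$-vector fields on $S$. Consider the complex
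\begin{gather*}
C:\quad\Theta^1\lra R^r\oplus\Theta^2\lra(\Theta^1)^r\oplus\Theta^3,\\
v\mapsto(v\varphi,\,L_v\Pi),\qquad
(g,\eta)\mapsto\big(\Pi(dg,-)+\eta(d\varphi,-),\,[\Pi,\eta]\big),
\end{gather*}
where $[-,-]$ is the Schouten bracket. Both maps are $\IC[\varphi]$-linear because $\varphi$ is Casimir.
For $c\in\IC^r$ let $H_c$ be the middle cohomology of $C_c=C/(\varphi-c)C$, and define
$$\kappa:\IC^r\to H_c,\qquad b\mapsto[(b,0)].$$
If $A$ is local Artinian and $f\in A^r$, we write $R_f=(R\otimes A)/(\varphi-f)$.

\begin{lemma}\label{le:lift} --- Let $A'\to A$ be a surjection of local Artinian algebras with
one-dimensional kernel $\IC\eps$. Let $f'\in A'^r$ have image $f\in A^r$ and residue $c\in\IC^r$. Then the
isomorphism classes of liftings of $R_f$ to a flat Poisson $A'$-algebra are in bijection with $H_c$, in
such a way that $R_{f'+\eps b}$ corresponds to $\kappa(b)$. In particular, $H_c$ classifies the first
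order Poisson deformations of $S_c$.
\end{lemma}

\begin{proof} Given a lifting, lift the coordinates of the affine space $S$ to it. By flatness, this
presents it as $(R\otimes A')/(\varphi-f'-\eps g)$ with bracket induced by $\Pi-\eps\eta$, for a pair
$(g,\eta)$ that is unique modulo $\varphi-c$. Conversely, any such quotient is flat, since $\varphi-c$ is a
regular sequence. The bracket descends to it if and only if $\Pi(dg,-)+\eta(d\varphi,-)$ vanishes modulo
$\varphi-c$. It then satisfies the Jacobi identity if and only if $[\Pi,\eta]$ vanishes modulo $\varphi-c$.
Changing the lifted coordinates by $\eps v$ adds $(v\varphi,L_v\Pi)$ to $(g,\eta)$.
\end{proof}

\begin{proposition}\label{pr:KS} --- $\varphi_S$ is formally universal if and only if
$\kappa:\IC^r\to H_0$ is bijective.
\end{proposition}

\begin{proof} Necessity is the case of the dual numbers. Suppose that $\kappa$ is bijective. We use
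induction on the length of the base, with $A'\to A$ as in the lemma and $c=0$. A deformation over $A'$
is a lifting of some $R_f$, and is therefore isomorphic to some $R_{f'+\eps b}$. This proves existence.

For uniqueness, note that a Poisson derivation of $\IC[S_0]$ corresponds to a closed $1$-form on $U$.
This form is exact by Lemma \ref{le:U}, so by normality the derivation is Hamiltonian. Let $\gm\subset A$
be the maximal ideal. If a Poisson $A$-automorphism of $R_f$ is the identity modulo $\gm^k$, $k\ge1$, it
follows that it agrees modulo $\gm^{k+1}$ with $\exp\{a,-\}$ for some $a\in\gm^kR_f$. Hence every
automorphism of the deformation $R_f$ is a product of such exponentials, and lifts to $R_{f'}$.

Now assume that $R_{f'}\cong R_{f''}$ as deformations. By induction $f''=f'+\eps b$ for some $b$. Since
automorphisms lift, we may arrange that the isomorphism induces the identity on $R_f$. Then
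$\kappa(b)=0$, and so $b=0$.
\end{proof}

\begin{proposition}\label{pr:semi} --- $\dim H_0\ge b_2(F_x)$.
\end{proposition}

\begin{proof} After shifting the gradings of its summands, $C$ is a complex of graded
$\IC[\varphi]$-modules. They are bounded below and flat, hence free. The degree filtration on $C_c$
therefore has $C_0$ as associated graded complex. Leading terms of cocycles in $C_c$ are cocycles in
$C_0$, and every homogeneous coboundary in $C_0$ is the leading term of a coboundary in $C_c$. Thus
$\dim H_0\ge\dim H_c$. For general $c$, Lemma \ref{le:lift}, \eqref{eq:dR} and (S3) give
$H_c\cong H^2(S_c,\IC)\cong H^2(F_x,\IC)$.
\end{proof}

\section{The Springer resolution}\label{sec:Springer}

Choose a Cartan subalgebra containing $h$ and positive roots for which $h$ is dominant. Let $B$ be the
corresponding Borel subgroup and $\gn$ the sum of the positive root spaces, so that
$\widetilde N=G\times^B\gn$. A simple root $\alpha$ determines a minimal parabolic subgroup
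$P_\alpha\supset B$, whose Lie algebra has a hyperplane $\gn_\alpha\subset\gn$ as nilradical. The union of
these hyperplanes is the set of non-regular elements of $\gn$. The map
$$\mu_\alpha:T^*(G/P_\alpha)=G\times^{P_\alpha}\gn_\alpha\lra\overline{\ko}_{sub}$$
is proper and surjective, and is a finite covering over $\ko_{sub}$. Its degree is the number of lines of
type $\alpha$ in the subregular Springer fibre. For a long root $\alpha$ this is $2$ in types $B,C,F$ and
$3$ in type $G_2$ \cite[6.3]{Sl}. Put
$$Z_\alpha=\mu_\alpha^{-1}(S),\qquad E_\alpha=Y\cap(G\times^B\gn_\alpha).$$
As $G\times S\to\g$ is smooth, the $Z_\alpha$ are smooth, and the $E_\alpha$ are smooth divisors in $Y$
without common components. Their union is the complement of $U$, and $E_\alpha$ is a $\IP^1$-bundle over
$Z_\alpha$. Let $m_\alpha\ge1$ be the number of connected components of $Z_\alpha$.

\begin{proposition}\label{pr:b2} --- The map $\rho_x$ is injective, and $b_2(F_x)=\sum_\alpha m_\alpha$.
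Hence $\rho_x$ is bijective if and only if $m_\alpha=1$ for all simple roots $\alpha$.
\end{proposition}

\begin{proof} By Lemma \ref{le:U} and (S3) we have $H^2(Y,U;\IQ)\cong H^2(Y,\IQ)\cong H^2(F_x,\IQ)$. The
first group has the components of $Y\setminus U$ as a basis. The $r$ divisors $G\times^B\gn_\alpha$ form a
basis of $H^2(\widetilde N,\IQ)$, and they restrict to the $E_\alpha$.
\end{proof}

\section{Universal Poisson deformations}\label{sec:universal}

For $M=\g$, $S$ or $S'$ consider the coherent analytic sheaf
$$\kt_M=\big(\ko^{an}_M/(\varphi)\big)^r\big/\{v\varphi\mid v\text{ a vector field on }M\}.$$
Hamiltonian vector fields annihilate $\varphi$ and so act on $\kt_M$. Let $\kl_M\subset\kt_M$ be the subsheaf
of sections that are killed by all of them. For a cocycle $(g,\eta)$ in $C_0$ and a local function $a$ we
have $\{g,a\}=-\eta(d\varphi,da)$ modulo $\varphi$, and this is zero in $\kt_S$. Hence $[(g,\eta)]\mapsto[g]$
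defines a linear map
$$\tau:H_0\lra H^0(\Sigma,\kl_S|_\Sigma).$$

\begin{lemma}\label{le:detect} --- The map $\tau$ is injective.
\end{lemma}

\begin{proof} Consider a first order Poisson deformation in the kernel. Analytic local rings are
faithfully flat over algebraic ones, so the underlying flat deformation is trivial in a Zariski
neighbourhood of each point of $\Sigma$. By normality, the deformation has the same ring of global
functions as its restriction to $U$, and it suffices to trivialise the latter. By \eqref{eq:dR} and Lemma
\ref{le:U}, its class comes from some $\xi\in H^1(U,\ko_U)$. Up to sign, its class as a flat deformation is
then $d\xi\in H^1(U,\Omega^1_U)$. We show that $\xi=0$.

Let $p\in\Sigma$ and let $U_p$ be the preimage of $U$ in $\Spec\ko_{S_0,p}$. We know that $d\xi$ vanishes on
$U_p$. Apply (S2) to $S$ and to a subregular slice at $p$. It shows that $\widehat\ko_{N,p}$ is faithfully
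flat over $\ko_{S_0,p}$, and that it is the invariant ring in $\IC[[z_1,\dots,z_m]]$ of a finite subgroup of
$\mathrm{SL}_2$ acting on $z_1,z_2$. Therefore $H^1(U_p,\ko)$ embeds into
$$H^1\big(\Spec\IC[[z]]\setminus\{z_1=z_2=0\},\ko\big)
=\bigoplus_{i,j>0}\IC[[z_3,\dots,z_m]]\,z_1^{-i}z_2^{-j}.$$
The operator $\partial/\partial z_1$ is injective on this space, and it kills the image of $\xi$ because
$d\xi$ vanishes on $U_p$. So $\xi$ vanishes on every $U_p$.

By the Leray sequence for the inclusion $U\subset U\cup\Sigma$, the class $\xi$ now comes from
$H^1(U\cup\Sigma,\ko)$. This group is zero, since $S_0$ is affine and Cohen-Macaulay and we have removed a
subset of codimension $\ge4$.
\end{proof}

\begin{lemma}\label{le:local} --- Restriction of functions gives isomorphisms $\kl_\g|_S\cong\kl_S$ and
$\kl_\g|_{S'}\cong\kl_{S'}$. The sheaf $\kl=\kl_\g|_{\ko_{sub}}$ is a $G$-equivariant local system.
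\end{lemma}

\begin{proof} In a product $S\times D$ as in (S2), the sheaf $\kt_\g$ is the pull-back of $\kt_S$. The partial
derivatives with respect to Darboux coordinates on $D$ are Hamiltonian. A section of $\kt_\g$ killed by them
has constant Taylor expansion along $D$, so it is the pull-back of its restriction to $S$. Such a pull-back
lies in $\kl_\g$ if and only if the restriction lies in $\kl_S$. The same applies to $S'$.

The vector fields of the adjoint action are Hamiltonian as well. Hence every germ in $\kl_\g$ is invariant
under the elements of $G$ close to $1$. This says that the translates of a germ in $\kl$ form a continuous
section, so $\kl$ is locally constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:criterion}] If $\varphi_S$ is formally universal, then
$r=\dim H_0\ge b_2(F_x)$ by Propositions \ref{pr:KS} and \ref{pr:semi}. So the injective map $\rho_x$ is
bijective.

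Conversely, let $\rho_x$ be bijective. By Proposition \ref{pr:b2} each $Z_\alpha$ is smooth and connected,
hence irreducible. Thus $\Sigma$ and its coverings $\mu_\alpha^{-1}(\Sigma)$ are connected. Choose $e\in\Sigma$
and use the notation of (S5). Let $\Gamma$ be the image of
$$\pi_1(\Sigma,e)\lra\pi_1(\ko_{sub},e)\lra\pi_0(G^e)=\Delta.$$
The monodromy along $\Sigma$ of a $G$-equivariant covering or local system on $\ko_{sub}$ is given by the
action of $\Gamma$ on the fibre at $e$. In particular $\Gamma$ is transitive on each $\mu_\alpha^{-1}(e)$. From the
degrees of the $\mu_\alpha$ we see that $\Gamma=\Delta$, or that $\g$ has type $G_2$ and $\Gamma=\IZ/3$. In either case
$(T^1_K)^\Gamma=\IC^r$ by (S5). The two lemmas now yield injections
$$H_0\hookrightarrow H^0(\Sigma,\kl|_\Sigma)=\kl_e^\Gamma\hookrightarrow(\kt_{S',e})^\Gamma=(T^1_K)^\Gamma=\IC^r.$$
Constants are mapped to constants, so the composition is a left inverse of $\kappa$. Hence $\kappa$ is
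bijective, and Proposition \ref{pr:KS} applies.
\end{proof}

\begin{remark} --- Namikawa's theory \cite{Na1} gives $\dim H_0=b_2(Y)$. A reader who grants this needs only
Proposition \ref{pr:KS} and the injectivity of $\rho_x$ and $\kappa$. The latter is immediate from (S2) and (S5).
\end{remark}

\section{Hilbert series}\label{sec:Hilbert}

We turn to the computation of the numbers $m_\alpha$. Write $\Phi=\Phi_s\cup\Phi_l$ for the set of positive
roots, divided into short and long ones. In the simply laced case all roots count as short. Let $\theta$ be
the highest root and $\sigma$ the highest short root. We denote by $|\gamma|$ the height of a root and by
$|\gamma^\vee|$ the height of its coroot in the dual system. For a representation $V$ let $V(j)$ be the
$j$-eigenspace of $h$, and let $s_j$ be the number of short roots with $\gamma(h)=j$.

For $\lambda$ in the root lattice let $L_\lambda$ be the pull-back to $Y$ of the line bundle
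$G\times^B\IC_{-\lambda}$ on $G/B$. It is $\IC^*$-equivariant if $t$ acts on $G/B$ and on this bundle through
$t^{-h}\in G$. The cohomology groups of an equivariant coherent sheaf $\mathcal F$ on $Y$ are finitely generated
graded $\IC[S_0]$-modules. Let $\chi(\mathcal F)\in\IZ((t))$ be the alternating sum of their Hilbert series, and put
$$q=t^2,\qquad a_\lambda=\chi(L_\lambda)/\chi(\ko_Y).$$

\begin{lemma}\label{le:rules} --- Let $\alpha$ be a simple root.
\begin{enumerate}
\item $1-qa_\alpha$ lies in $\IZ[[t]]$ and has constant term $m_\alpha$.
\item If $k=-\langle\lambda,\alpha^\vee\rangle$, then
$a_\lambda-qa_{\lambda+\alpha}=qa_{\lambda+k\alpha}-a_{\lambda+(k-1)\alpha}$. For $k=1$ this reads
$a_\lambda=qa_{\lambda+\alpha}$.
\item $\sum a_\gamma=\sum t^{\gamma(h)}$, where $\gamma$ runs either through all roots or through all short roots.
\end{enumerate}
\end{lemma}

\begin{proof} The projection $\gn\to\gn/\gn_\alpha$ defines a section of $L_{-\alpha}$ of weight $2$ with divisor
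$E_\alpha$. Hence
\begin{equation}\label{eq:divisor}
\chi(L_\lambda|_{E_\alpha})=\chi(L_\lambda)-q\,\chi(L_{\lambda+\alpha}).
\end{equation}

(1) The maps $\pi$ and $\mu_\alpha$ are proper and generically finite, and their sources are smooth with trivial
canonical bundle. By the Grauert-Riemenschneider theorem \cite{GR}, the higher direct images of the structure
sheaves vanish. Flat base change along $G\times S\to\g$ shows that $\ko_Y$ and $\ko_{Z_\alpha}$ have no higher
cohomology. So $\chi(\ko_{E_\alpha})$ is the Hilbert series of $H^0(Z_\alpha,\ko)$. This ring is reduced and finite
over $\IC[S_0]$. It therefore has no elements of negative degree, and its part of degree $0$ is spanned by
idempotents. Thus $\chi(\ko_{E_\alpha})\in m_\alpha+t\IZ[[t]]$, and likewise $\chi(\ko_Y)\in1+t\IZ[[t]]$. Now take
$\lambda=0$ in \eqref{eq:divisor}.

(2) The bundle $E_\alpha\to Z_\alpha$ is a pull-back of $G/B\to G/P_\alpha$. By the Borel-Weil-Bott theorem in
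semisimple rank one, the derived direct images of $L_\lambda$ and $L_{s_\alpha\lambda-\alpha}$ along it agree up to a
shift by one. So the two restrictions to $E_\alpha$ have opposite Euler characteristics. Apply \eqref{eq:divisor} to
both, noting that $s_\alpha\lambda-\alpha=\lambda+(k-1)\alpha$.

(3) For a $G$-module $V$, the bundle $V\otimes\ko_Y$ has a filtration with quotients $L_{-\lambda}$, where $\lambda$
runs through the weights of $V$. Take $\chi$ for the irreducible modules of highest weights $\theta$ and $\sigma$.
Their non-zero weights are the roots and the short roots, respectively, each with multiplicity one.
\end{proof}

\begin{proposition}\label{pr:congruences} --- There are $u,w\in\IZ[[t]]$ such that $m_\alpha=1-u(0)$ for short
simple roots, $m_\alpha=1-u(0)+w(0)$ for long simple roots, and such that modulo $\IZ[[t]]$
\begin{align}
\sum_{j>0}s_j\,t^{-j}&\equiv u\sum_{\gamma\in\Phi_s}q^{-|\gamma|},\label{eq:short}\\
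\sum_{j>0}\dim\g(j)\,t^{-j}&\equiv u\sum_{\gamma\in\Phi}q^{-|\gamma|}
-w\sum_{\gamma\in\Phi_l}q^{-|\gamma^\vee|}.\label{eq:all}
\end{align}
\end{proposition}

\begin{proof} Put $u_\gamma=q^{|\gamma|}a_\gamma$ for $\gamma\in\Phi$. If $\gamma$ is not dominant, there is a simple root
$\alpha$ with $k=-\langle\gamma,\alpha^\vee\rangle>0$, and we may pass to the higher root
$\gamma'=s_\alpha\gamma=\gamma+k\alpha$. Finitely many such steps lead to $\sigma$ or $\theta$. Lemma \ref{le:rules} (2) gives
\begin{equation}\label{eq:step}
u_{\gamma'}=u_\gamma\ \text{ if }k=1,\qquad
u_{\gamma'}-u_{\gamma'-\alpha}=q^{k-1}(u_\gamma-u_{\gamma+\alpha})\ \text{ if }k\ge2.
\end{equation}

If $\gamma$ is short, then $k=1$. So $u_\gamma$ has the same value $u$ for all $\gamma\in\Phi_s$.

If $\gamma$ is long and $k\ge2$, then $\gamma+\alpha$ and $\gamma'-\alpha$ belong to $\Phi_s$. Hence
$u-u_{\gamma'}=q^{k-1}(u-u_\gamma)$, and this also holds for $k=1$. Moreover $|\gamma'|=|\gamma|+k$ and
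$|\gamma'^\vee|=|\gamma^\vee|+1$. So $q^{|\gamma^\vee|-|\gamma|}(u-u_\gamma)$ has the same value $w$ for all
$\gamma\in\Phi_l$. (Put $w=0$ if $\Phi_l$ is empty.) We have shown that
$$a_\gamma=uq^{-|\gamma|}\quad(\gamma\in\Phi_s),\qquad
a_\gamma=uq^{-|\gamma|}-wq^{-|\gamma^\vee|}\quad(\gamma\in\Phi_l).$$
Applied to simple roots, these formulae and Lemma \ref{le:rules} (1) show that $u$ and $w$ are power series with the
stated constant terms.

The congruences follow from Lemma \ref{le:rules} (3) once we know that $a_{-\gamma}\in\IZ[[t]]$ for all $\gamma\in\Phi$.
For a simple root, rule (2) with $\lambda=0$ gives $a_{-\alpha}=q-(1-qa_\alpha)$. If $\gamma$ is not simple, choose $\alpha$
with $\langle\gamma,\alpha^\vee\rangle>0$. Rule (2) with $\lambda=-\gamma$ then writes $a_{-\gamma}$ as a $\IZ[q]$-linear
combination of series $a_{-\delta}$ with $\delta\in\Phi$ of smaller height, and we conclude by induction.
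\end{proof}

\section{Short roots and the simply laced case}

\begin{proposition}\label{pr:short} --- $m_\alpha=1$ for every short simple root. In particular, $\rho_x$ is bijective
in types $A$, $D$ and $E$.
\end{proposition}

\begin{proof} The coefficient of $q^{-|\sigma|}$ in \eqref{eq:short} gives $u(0)=s_{2|\sigma|}$. The values of the simple
roots on $h$ lie in $\{0,1,2\}$, and they are not all equal to $2$ because $x$ is not regular. Every simple root occurs in
$\sigma$. Hence $\gamma(h)\le\sigma(h)<2|\sigma|$ for all short roots $\gamma$, and $u(0)=0$.
\end{proof}

From now on $\g$ is not simply laced. By Proposition \ref{pr:congruences}, all long simple roots have the same value
$m_\alpha=m=1+w(0)$. If there are $r_l$ of them, then
\begin{equation}\label{eq:b2}
b_2(F_x)=r+(m-1)\,r_l.
\end{equation}
Let $\ell=|\theta^\vee|$. The steps $\gamma\mapsto\gamma'$ above show that $|\gamma^\vee|<\ell$ for every other
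$\gamma\in\Phi_l$. So the coefficient of $q^{-\ell}$ in \eqref{eq:all} gives
\begin{equation}\label{eq:m}
m-1=\Big(\text{coefficient of }q^{-\ell}\text{ in }u\sum_{\gamma\in\Phi}q^{-|\gamma|}\Big)-\dim\g(2\ell).
\end{equation}

\section{Lie algebras of type $C$}

Let $\g=\mathfrak{sp}(V)$ with $\dim V=2n\ge4$. Here $\ell=n$ and $r_l=1$.

\begin{proposition}\label{pr:C} --- $m=2$ if $x$ has exactly two Jordan blocks, and $m=1$ otherwise.
\end{proposition}

\begin{proof} For $1\le j\le2n$ there are $n-\lfloor j/2\rfloor$ roots of height $j$. One of them is long if $j$ is odd,
and none if $j$ is even. It follows that
$$\sum_{\gamma\in\Phi}q^{-|\gamma|}=nq^{-1}+q^{-1}\sum_{\gamma\in\Phi_s}q^{-|\gamma|}.$$
The short roots are the non-zero weights of $\Lambda^2V$, and $\g=S^2V$. Thus \eqref{eq:short} and \eqref{eq:m} give
$$m-1=\dim(\Lambda^2V)(2n-2)-\dim(S^2V)(2n).$$
Decompose $V$ into irreducible $\mathfrak{sl}_2$-modules $V_i$ of dimensions $d_i$. The contributions of $\Lambda^2V_i$ and
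$S^2V_i$ cancel. Indeed, if $e_a\in V_i$ denotes a basis vector of weight $a$, then $e_ae_b\mapsto e_a\wedge e_{b-2}$, for
$a\ge b$ and $a+b=2n$, matches bases of the two eigenspaces. A pair $i<j$ contributes
$$\dim(V_i\otimes V_j)(2n-2)-\dim(V_i\otimes V_j)(2n).$$
The top weight of $V_i\otimes V_j$ is $d_i+d_j-2\le2n-2$. So this contribution is $1$ if $d_i+d_j=2n$, and $0$ otherwise.
\end{proof}

\section{Lie algebras of type $B$, $G_2$ and $F_4$}

\begin{proposition}\label{pr:BGF} --- In types $B_n$ and $F_4$ one has $m=2$ for the subregular orbit. In type $G_2$ one has
$m=3$ and $m=2$ for the orbits of dimension $10$ and $8$, respectively. In all other cases $m=1$.
\end{proposition}

\begin{proof} Put $d=|\sigma|-|\theta|+\ell$. The values are as follows.
$$\begin{array}{c|cccc}
&|\sigma|&|\theta|&\ell&d\\\hline
B_n&n&2n-1&2n-2&n-1\\
G_2&3&5&3&1\\
F_4&8&11&8&5
\end{array}$$
We shall see that $\sigma(h)\le2d$ and $\theta(h)<2\ell$ in every case. The first inequality and \eqref{eq:short} give
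$u=s_{2d}\,q^{|\sigma|-d}+\text{higher terms}$. The second gives $\g(2\ell)=0$. So \eqref{eq:m} becomes
$$m=1+s_{2d}.$$
It remains to check the inequalities and to find $s_{2d}$ from the list of nilpotent orbits \cite[5.1, 5.3, 8.4]{CM}.

($B_n$) Let $h=(h_1\ge\dots\ge h_n\ge0)$. The positive short roots take the values $h_i$, and $\theta(h)=h_1+h_2$. The largest
Jordan block has size $h_1+1$. For the subregular type $[2n-1,1,1]$ we have $h_1=2n-2>h_2$, so $s_{2d}=1$. Every other
non-regular type has $h_1<2n-2$, so $s_{2d}=0$.

($G_2$) Let $\alpha$ be the long and $\beta$ the short simple root, so that $\theta=2\alpha+3\beta$. The orbits of dimension
$10,8,6,0$ have $(\alpha(h),\beta(h))=(2,0),(0,1),(1,0),(0,0)$. Hence $\theta(h)\le4$. The short roots $\beta$, $\alpha+\beta$,
$\sigma=\alpha+2\beta$ take the values $(0,2,2)$, $(1,1,2)$, $(0,1,1)$, $(0,0,0)$. So $s_2=2,1,0,0$.

($F_4$) With the long simple roots listed first, $\sigma$ and $\theta$ have coefficients $1232$ and $2342$. The subregular
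weighted diagram $2202$ gives $\sigma(h)=10$ and $\theta(h)=14$. Every other short root is at most $\sigma-\alpha_4$, so
$s_{10}=1$. The remaining non-regular diagrams are
\begin{gather*}
0202,\ 1012,\ 2200,\ 0200,\ 1010,\ 0101,\ 2001,\\
0010,\ 0002,\ 2000,\ 0100,\ 0001,\ 1000,\ 0000.
\end{gather*}
They all have $\sigma(h)\le8$ and $\theta(h)\le10$, so $s_{10}=0$.
\end{proof}

Theorem \ref{th:list} follows from Propositions \ref{pr:b2}, \ref{pr:short}, \ref{pr:C} and \ref{pr:BGF} together with
\eqref{eq:b2}, since $r_l=n-1$, $1$, $1$, $2$ in types $B_n$, $C_n$, $G_2$, $F_4$.

\end{document}
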